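\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Tempered Cohomology and Finite Subgroups]{Tempered Cohomology of Symmetric Groups, Finite Subgroups and Power Operations}
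\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N34; Secondary 55N91, 14L05}

\begin{abstract}
Huan showed that the Tate K-theory of $\Sigma_N$, taken modulo transfers, represents the subgroups of order $N$ of the Tate curve. We prove this for every oriented $\mathbf P$-divisible group over every $\mathbb E_\infty$-ring, hence for every oriented elliptic curve. Wreath products with abelian groups recover the quotient by the universal subgroup and the isogeny onto it. Over the moduli stack of elliptic curves we also treat wreath products with arbitrary finite groups, and we construct integral total power operations that lift pullback along this isogeny.
\end{abstract}

\maketitle

\section{Introduction}

A cohomology theory attached to an algebraic group turns finite groups into moduli problems. Cyclic groups give torsion points. For symmetric groups the basic result is due to Strickland \cite{Str98}: the Morava $E$-theory of $\Sigma_N$ modulo transfers represents the subgroups of order $N$ of the Lubin--Tate formal group. Schlank and Stapleton \cite{SS15} extended it to the direct sum of that formal group and a constant $p$-divisible group. Huan \cite{Hua16} proved the version for the Tate curve. There the quotient ring is
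\begin{equation}\label{huan}
\prod_{de=N}\Z((q))[q']/(q^d-q'^e),
\end{equation}
and $q'$ is obtained by applying the power operation to $q$. The universal subgroup over this ring is described in \cite{Hua17}.

Each of these theorems concerns one explicit family of groups. In this paper we prove the statement for all the cohomology theories attached to oriented $\mathbf P$-divisible groups, with no condition on the base.

\subsection{Tempered cohomology}

A $\mathbf P$-divisible group is a direct sum of $p$-divisible groups, one for each prime $p$. To an oriented $\mathbf P$-divisible group $\G$ over an $\mathbb E_\infty$-ring $R$, Lurie \cite{Lur19} attaches an equivariant theory $X\mapsto R_\G^X$, called tempered cohomology. We write $R^0_\G(X)=\pi_0R_\G^X$ and $R_0=\pi_0R$, and we write $G$ for the ordinary $\mathbf P$-divisible group over $R_0$ underlying $\G$.

Examples are equivariant K-theory, Morava $E$-theory, and the equivariant elliptic cohomology of any oriented elliptic curve. By work of Davies and Linskens \cite{DL25}, so are Tate K-theory and quasi-elliptic cohomology.

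For a finite group $\Gamma$ and $N\geq1$, put
\[
Q_N(\Gamma)=R^0_\G\big(B(\Gamma\wr\Sigma_N)\big)/I_{tr},
\]
where $I_{tr}$ is the sum of the images of the transfers from the subgroups $\Gamma\wr(\Sigma_i\times\Sigma_{N-i})$ with $0<i<N$.

\subsection{Classification of finite subgroups}

Let $A$ be a finite abelian group with Pontryagin dual $A^*$. Let $\Sub_N(G;A)$ be the $R_0$-scheme of pairs $(H,\phi)$, where $H\subset G$ is a finite locally free subgroup of order $N$ and $\phi:A^*\to G/H$ is a homomorphism. For $A=0$ we write $\Sub_N(G)$.

\begin{theorem}\label{main}
Let $\G$ be an oriented $\mathbf P$-divisible group over an $\mathbb E_\infty$-ring $R$, let $A$ be a finite abelian group, and let $N\geq1$.

(i) The $R$-module $R_\G^{B(A\wr\Sigma_N)}$ is a retract of a finite sum of copies of $R$. The $R_0$-module $Q_N(A)$ is finite projective, and its formation commutes with every change of $R$.

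(ii) There is an isomorphism, natural in $A$ and $R$,
\[
\Spec Q_N(A)\cong\Sub_N(G;A).
\]
In particular, $R^0_\G(B\Sigma_N)/I_{tr}$ classifies the subgroups of order $N$ of $G$.

(iii) Under (ii), the diagonal $A\times\Sigma_N\to A\wr\Sigma_N$ induces composition with the universal isogeny $G\to G/H$.
\end{theorem}

The ring $R$ need not be noetherian, even, torsion free or complex orientable. To our knowledge the theorem is new already for $A=0$ and the universal elliptic curve. We recover \eqref{huan} in Example \ref{tate}.

\subsection{Power operation}

Let $\cM$ be the moduli stack of smooth elliptic curves over $\Z$. Let $\cS_N$ be the stack of pairs $(C,H)$ with $H\subset C$ a subgroup of order $N$, and put $s(C,H)=C$ and $t(C,H)=C/H$. For the universal oriented elliptic curve \cite{Lur18}, the rings $R^0_\G(B\Gamma)$ and $Q_N(\Gamma)$ form coherent sheaves $\cE(\Gamma)$ and $\cQ_N(\Gamma)$ on $\cM$.

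Here $C/H$ has a cohomology theory of its own, so Theorem \ref{main} can be formulated for nonabelian groups. Call $\Gamma$ \emph{even at $p$} if the Morava K-theory $K(2)^*(BZ)$ at $p$ vanishes in odd degrees whenever $Z$ is the centralizer of two commuting elements of order prime to $p$. This holds if $p\nmid|\Gamma|$, or if the Sylow $p$-subgroups are abelian. It can fail \cite{Kri97}.

\begin{theorem}\label{wreath}
Let $\Gamma$ be any finite group. Remove from $\cM$ the finitely many supersingular points in those characteristics at which $\Gamma$ is not even. Over the remaining open substack there is a canonical isomorphism of locally free algebras
\[
\cQ_N(\Gamma)\cong s_*t^*\cE(\Gamma).
\]
\end{theorem}

Huan's theorem also identifies the quotient curve with a power operation, and we extend this part too. Put $\Ell(\Gamma)=H^0(\cM,\cE(\Gamma)/\text{torsion})$. An element $f$ of this ring is determined by its values $f(C,\alpha)$, where $C$ is an elliptic curve over an algebraically closed field of characteristic zero and $\alpha:(C_{\mathrm{tors}})^*\to\Gamma$. A homomorphism $\alpha$ into $\Gamma\wr\Sigma_N$ amounts to subgroups $H_i\subset C$ with $\sum|H_i|=N$, together with homomorphisms $\alpha_i:((C/H_i)_{\mathrm{tors}})^*\to\Gamma$. See Section \ref{characters}.

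\begin{theorem}\label{power}
For every finite group $\Gamma$, the formula
\begin{equation}\label{formula}
(P_Nf)(C,\alpha)=\prod_if(C/H_i,\alpha_i)
\end{equation}
defines a map $P_N:\Ell(\Gamma)\to\Ell(\Gamma\wr\Sigma_N)$. These maps are multiplicative and natural in $\Gamma$. They satisfy $P_0=1$, $P_1=\mathrm{id}$, and
\begin{gather*}
P_if\times P_jf=\res P_{i+j}f,\qquad P_NP_Mf=\res P_{MN}f,\\
P_N(f+g)=\sum_{i+j=N}\tr(P_if\times P_jg).
\end{gather*}
The isomorphism of Theorem \ref{wreath} carries the class of $P_Nf$ to $t^*f$.
\end{theorem}

Formula \eqref{formula} is known over $\mathbb C$, for the Tate curve, and for Morava $E$-theory \cite{Gan07,Gan09,BS17,BBS22}. The point of Theorem \ref{power} is that it is integral on all of $\cM$. It is conjectured that equivariant $\mathrm{TMF}$ is an ultracommutative global ring spectrum; see \cite{BDL26}. Our operations act on sections of homotopy sheaves modulo torsion, and we do not prove that conjecture. We also make no claim about the points removed in Theorem \ref{wreath}.

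\subsection{The method}

We use Strickland's theorem as an input. His construction of the universal subgroup, and that of Schlank and Stapleton, check the subgroup condition on characters. This is enough over a torsion free base, but in general characters only give information modulo nilpotents. We therefore proceed in two steps.

First we construct Chern classes in tempered cohomology and use them to write down a basis of $R_\G^{B(A\wr\Sigma_N)}$. This proves projectivity, and it proves the theorem modulo the nilradical. The use of Chern classes as generators and of the polynomial structure on the cohomology of symmetric groups comes from \cite{Str98}; see also \cite{Sta26}.

Then we show that the functor $A\mapsto\Spec Q_N(A)$ is itself a $\mathbf P$-divisible group, and that the diagonal is an isogeny onto it. The kernel of this isogeny is a subgroup by construction, and it turns out to be the universal one.

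\section{Tempered cohomology}

In this section we list the properties of tempered cohomology that we use, and then explain how to reduce questions to Morava $E$-theory.

Algebras over $R$ are $\mathbb E_\infty$-algebras. An $R$-module is \emph{finite free} if it is a finite sum of unshifted copies of $R$, and \emph{finite projective} if it is a retract of such a sum. We regard $\Q/\Z$ as a subgroup of $U(1)$. Homomorphisms out of profinite groups are continuous, and $K(0)$-local means rational. The letter $\Lambda$ denotes a constant $\mathbf P$-divisible group $\bigoplus_\ell(\Q_\ell/\Z_\ell)^{h_\ell}$.

\subsection{Properties}

The section numbers in this subsection refer to \cite{Lur19}. By the definition of an orientation (Sections 2.5, 2.6), each $p$-completion $\hat R$ is complex periodic, and its formal group is the identity component of the $p$-part of $\G$.

An orbispace is a presheaf of spaces on the $\infty$-category of the spaces $BA$, with $A$ finite abelian. A space $X$ gives the orbispace $\mathrm{Map}(-,X)$, and this construction is right adjoint to evaluation at the point. A $\Gamma$-space $Y$ gives an orbispace $Y\mm\Gamma$ whose value at the point is $Y_{h\Gamma}$.

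\smallskip
\noindent\textbf{(T1)} The functor $X\mapsto R_\G^X$ takes colimits to limits. The module $R_\G^{BA}$ is finite projective, and $\Spec R^0_\G(BA)=\Hom(A^*,G)$ (Sections 3.5, 4).

\smallskip
\noindent\textbf{(T2)} For finite groups, $R_\G^{B\Gamma}$ is a perfect module, it commutes with every base change, and $R_\G^{B\Gamma}\otimes_RR_\G^{B\Gamma'}\simeq R_\G^{B(\Gamma\times\Gamma')}$ (Sections 4.7, 7.2, 7.3).

\smallskip
\noindent\textbf{(T3)} There are transitive transfers. They commute with base change and satisfy the projection and double coset formulas (Section 7.4).

\smallskip
\noindent\textbf{(T4)} A $K(n)$-local complex periodic ring $R$, $n\geq1$, carries the oriented Quillen $p$-divisible group $\G^Q_R$. This group is preserved by maps between such rings. For rational $R$ put $\G_R^Q=0$. In both cases, if $\G=\G^Q_R\oplus\Lambda$, then naturally in $X$ and $R$,
\[
R_\G^X\simeq R^{\cL^\Lambda X},\qquad\text{where }\cL^\Lambda X=\colim_{F\subset\Lambda\text{ finite}}X(BF^*).
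\]
The right side is ordinary cohomology of a space, and transfers become the usual transfers of finite coverings (Sections 2.4, 4.2, 4.3, 7.4; see also \cite{BM24}). Here
\[
\cL^\Lambda(Y\mm\Gamma)=\Big(\coprod_{\beta:\Lambda^*\to\Gamma}Y^{\mathrm{im}\,\beta}\Big)_{h\Gamma},\qquad
\cL^\Lambda K(\Z,2)=\Lambda\times\mathbb{CP}^\infty.
\]

\noindent\textbf{(T5)} Suppose that $R$ is $K(n)$-local, $n\geq0$, and that each primary part of $\G$ has constant height. Then $\G$ and $\G_R^Q\oplus\Lambda$, for a suitable $\Lambda$, become equivalent as oriented groups over a faithfully flat $R$-algebra (Sections 2.5, 2.7).

\subsection{Characters}\label{characters}

By a \emph{point} of $R$ we always mean a ring map $x:R_0\to K$ to an algebraically closed field of characteristic zero. Put $T_x=G(K)^*$. If $\alpha:T_x\to\Gamma$ has image $A$, then the dual map $A^*\to G(K)$ is a $K$-point of $\Spec R^0_\G(BA)$. Restriction to $A$ followed by evaluation at this point gives the character
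\[
\chi_{x,\alpha}:R^0_\G(B\Gamma)\longrightarrow K.
\]

Suppose $R$ is rational. Then (T4), (T5) and flat descent give the character theory of Hopkins, Kuhn and Ravenel \cite{HKR00} in the following form. The algebra $R^0_\G(B\Gamma)$ is finite \'etale over $R_0$. Its points above $x$ are the $\chi_{x,\alpha}$, with $\alpha$ taken up to conjugacy. Moreover
\begin{equation}\label{artin}
R^0_\G(B\Gamma)=\lim_{A\subset\Gamma}R^0_\G(BA),
\end{equation}
where the limit is over abelian subgroups, inclusions and conjugations. For general $R$ the characters factor through $R\otimes\Q$, so (T4) gives
\begin{equation}\label{induction}
\chi_{x,\alpha}(\tr_{\Gamma'}^\Gamma f)=\sum_{g\Gamma'\in(\Gamma/\Gamma')^{\mathrm{im}\,\alpha}}\chi_{x,g^{-1}\alpha g}(f).
\end{equation}

A conjugacy class of maps $\alpha:T_x\to\Gamma\wr\Sigma_N$ is an isomorphism class of free $\Gamma$-sets $Y$ with $N$ orbits and a commuting action of $T_x$. Call $\alpha$ \emph{transitive} if $T_x$ is transitive on $Y/\Gamma$. The stabilizer is then $T_H=(G(K)/H)^*$ for a unique subgroup $H$ of order $N$, and it acts on one $\Gamma$-orbit through a map $\alpha':T_H\to\Gamma$. Induction from $T_H$ to $T_x$ shows that transitive classes correspond bijectively to pairs $(H,[\alpha'])$. A general class is a multiset of pairs $(H_i,[\alpha_i])$ with $\sum|H_i|=N$.

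By \eqref{induction}, the characters that factor through $Q_N(\Gamma)$ are exactly the transitive ones.

\subsection{Split algebras}

\begin{definition}
A \emph{model of height $n$} is a pair $(E,\G_E^Q\oplus\Lambda)$. Here $E=H\Q$ if $n=0$, and otherwise $E$ is a Morava $E$-theory of height $n$ with algebraically closed residue field. An $R$-algebra $R'$ is \emph{split} if, for some $n$, it is $K(n)$-local and $\G_{R'}$ is pulled back from a model of height $n$ along a map $E\to R'$.
\end{definition}

\begin{lemma}\label{detect}
Suppose that $R_0$ is local, with residue field $k$.

(a) If $M$ is an $R$-module and $R'\otimes_RM=0$ for every split $R'$, then $M=0$.

(b) For any $R$-algebra $R'$, an element of $R'_0$ that vanishes at every point of $R'$ is nilpotent.

(c) If $k$ has characteristic $p>0$, the identity component of $G_k$ has dimension one.
\end{lemma}

\begin{proof}
The heights of $G$ are constant because $R_0$ is local. If $k$ has characteristic zero, then $R$ is rational, (a) follows from (T5), and (b) is clear. So let $k$ have characteristic $p$, and let $h$ be the height of $G[p^\infty]$.

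Since $p$ is not a unit in $R$, it is not a unit in $\hat R$. Thus $G$ has dimension one somewhere on $\Spec R_0/p$. This scheme is connected and the dimension is locally constant on it, which proves (c).

The formal group of $\hat R$ has height at most $h$. So $(p,v_1,\dots,v_h)$ is the unit ideal of $\pi_*\hat R$, and $\hat R$ is $E(h)$-local. The fiber of $R\to\hat R$ is rational. Hence $R$ and all its modules are $E(h)$-local.

In (b), it follows that $H\Z\otimes R'=R'\otimes\Q$. The given element is nilpotent in $R'_0\otimes\Q$, so one of its powers is in the kernel of the integral Hurewicz map. For an $\mathbb E_\infty$-ring this kernel consists of nilpotent elements, by Mathew, Naumann and Noel \cite{MNN15}.

For (a), let $M\neq0$ and choose $n\leq h$ with $K(n)\otimes M\neq0$. Let $R''$ be the faithfully flat $L_{K(n)}R$-algebra given by (T5). Then $K(n)\otimes R''\otimes_RM\neq0$. If $n=0$, then $R''$ is split. Otherwise take a Morava $E$-theory $E$ of height $n$ over $\bar{\mathbb F}_p$, and put $R'=L_{K(n)}(E\otimes R'')$. The Quillen groups of $E$ and of $L_{K(n)}R$ both pull back to that of $R'$, so $R'$ is split. The K\"unneth formula for $K(n)$ gives $K(n)\otimes R'\otimes_RM\neq0$.
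\end{proof}

\section{Finite subgroups in the split case}

In this section we compare $Q_N(A)$ with $\Sub_N(G;A)$ for a model. For $p$-primary data the result is that of Schlank and Stapleton \cite{SS15}. We derive it in a form that allows all primes and that applies again in Section \ref{elliptic}.

\subsection{Background}

Let $G$ be a $\mathbf P$-divisible group over a ring $R_0$. A subgroup of order $N$ lies in $G[N]$. So $\Sub_N(G)$ is a finitely presented closed subscheme of the Grassmannian of rank $N$ quotients of $\cO(G[N])$. The scheme $\Sub_N(G;A)=\Hom(A^*,G/H)$ is finite locally free over it. Write $\cO_N(A)$ for its ring of functions.

Given $(H,\phi)$, let $D_a\subset G$ be the preimage of $\phi(a)$, and put $D=\coprod_aD_a\subset G\oplus A^*$. This identifies $\Sub_N(G;A)$ with the scheme of subgroups $D\subset G\oplus A^*$ that are finite locally free of degree $N$ over $A^*$.

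\begin{lemma}\label{coefficients}
Let $N|A|$ divide $m$, and suppose that $\xi$ generates $\cO(G[m])$ as an $R_0$-algebra. Let $f_a\in\cO_N(A)[z]$ be the characteristic polynomial of $\xi$ on $D_a$. Then $\Sub_N(G;A)$ is finite over $R_0$, and the coefficients of the $f_a$, $a\in A^*$, generate the algebra $\cO_N(A)$.
\end{lemma}

\begin{proof}
We have $D_a\subset G[m]\subset\mathbb A^1$, and $D_a$ is the zero scheme of $f_a$. So the coefficients define a monomorphism from $\Sub_N(G;A)$ to an affine space. It is proper, hence a closed immersion. A scheme that is proper and affine over $R_0$ is finite.
\end{proof}

Suppose that $G=G^0\oplus\Lambda$. The fibers of $D\to\Lambda\oplus A^*$ are open and closed in $D$, so the image $\Delta$ of this map is locally constant on the base. The fibers over $\Delta$ all have the same degree. Therefore
\begin{equation}\label{algebraic}
\Sub_N(G^0\oplus\Lambda;A)=\coprod_\Delta\Sub_{N|A|/|\Delta|}(G^0;\Delta^*).
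\end{equation}
Here $\Delta$ runs over the subgroups of $\Lambda\oplus A^*$ that surject onto $A^*$ and have order dividing $N|A|$.

A transitive $\alpha:T_x\to A\wr\Sigma_N$ determines the $K$-point $(H,\alpha'^*)$ of $\Sub_N(G;A)$. The corresponding group $D$ is the annihilator of the stabilizer of the transitive $(T_x\times A)$-set $Y$. We say that an isomorphism $\cO_N(A)\cong Q_N(A)$ \emph{preserves characters} if it matches evaluation at this point with $\chi_{x,\alpha}$, for all $x$ and all transitive $\alpha$.

\subsection{Symmetric powers in Morava $E$-theory}

Let $E$ be rational, or $K(n)$-local and complex periodic. For a perfect $E$-module $M$ and $d\geq1$, define
\[
\Phi_d(M)=\pi_0(M^{\otimes d})^{h\Sigma_d}/I_{tr},\qquad S_d=\Phi_d(E),
\]
where $I_{tr}$ is spanned by the transfers from $\Sigma_i\times\Sigma_{d-i}$, $0<i<d$. This is the linearization used by Rezk \cite{Rez12}; see also \cite{Nel18}. For a finite groupoid $X$, (T2) gives $\Phi_d(E^X)=E^0(X^d_{h\Sigma_d})/I_{tr}$. The binomial decomposition
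\begin{equation}\label{binomial}
(M\oplus M')^{\otimes d}=\bigoplus_{i+j=d}\mathrm{Ind}_{\Sigma_i\times\Sigma_j}^{\Sigma_d}M^{\otimes i}\otimes M'^{\otimes j}
\end{equation}
shows that $\Phi_d$ is additive. Thus the power map $P^E_d(f)=f^{\otimes d}$ gives a ring map $\bar P_d:E_0\to S_d$ and a natural transformation
\begin{equation}\label{theta}
\theta:S_d\otimes_{\bar P_d,E_0}\pi_0M\longrightarrow\Phi_d(M).
\end{equation}
By additivity, $\theta$ is an isomorphism when $M$ is finite free. It is a ring map when $M=E^X$.

We quote the following results. Part (i) is due to Strickland \cite{Str97,Str98}. For part (ii) see Section 12 of Ando, Hopkins and Strickland \cite{AHS04}, and \cite{Rez09}. Part (iii) is the formula of Barthel and Stapleton \cite{BS17}.

\begin{theorem}\label{strickland}
Let $E$ be a Morava $E$-theory, with $p$-divisible group $G^0$.

(i) The module $E^{B\Sigma_d}$ is finite free, and $S_d$ is finite free over $E_0$. There is an isomorphism $\Spec S_d\cong\Sub_d(G^0)$ that preserves characters. Both sides are empty unless $d$ is a power of $p$.

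(ii) There is an isomorphism $\bar P_d^*G^0\cong G^0/H$ over $S_d$. On the residue field, $\bar P_d$ is the $d$-th power map and $G^0\to G^0/H\cong\bar P_d^*G^0$ is the relative Frobenius.

(iii) For a $K$-point $(x,H)$ of $\Spec S_d$, write $x/H$ for its composite with $\bar P_d$. Thus $T_{x/H}=T_H$ by (ii). Then for $f\in E^0(B\Gamma)$ and $\alpha:T_x\to\Gamma\wr\Sigma_d$,
\[
\chi_{x,\alpha}(P^E_df)=\prod_i\chi_{x/H_i,\alpha_i}(f).
\]
\end{theorem}

By \eqref{binomial}, part (iii) extends from $B\Gamma$ to finite groupoids. For $E=H\Q$ we have $G^0=0$, $S_1=\Q$ and $S_d=0$ for $d>1$, and the corresponding statements are trivial.

\subsection{Loop space of a wreath product}

The space $\cL^\Lambda B(\Gamma\wr\Sigma_N)$ is the groupoid of free $\Gamma$-sets $Y$ with $N$ orbits and a commuting $\Lambda^*$-action. For a finite subgroup $F\subset\Lambda$, let $X_F$ be the groupoid of such sets with $|F|$ orbits for which $Y/\Gamma$ is a torsor under the quotient $F^*$ of $\Lambda^*$. Decomposing $Y/\Gamma$ into orbits gives
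\begin{equation}\label{loops}
\cL^\Lambda B(\Gamma\wr\Sigma_N)=\coprod_{\sum d_F|F|=N}\ \prod_F(X_F^{d_F})_{h\Sigma_{d_F}}.
\end{equation}

\begin{lemma}\label{decomposition}
Let $E$ be rational, or $K(n)$-local and complex periodic, and let $\G=\G_E^Q\oplus\Lambda$. Then
\[
Q_N(\Gamma)=\prod_{d|F|=N}\Phi_d(E^{X_F}),
\]
where the product is over the pairs $(d,F)$ with $d\cdot|F|=N$.
\end{lemma}

\begin{proof}
By (T4), $I_{tr}$ is the image of the transfer for the covering of \eqref{loops} that parametrizes ordered decompositions of $Y$ into two nonempty invariant subsets. On a term where two different $F$ occur, separating off the summands of one type is a section of this covering. So the transfer is onto there. Over a term $(X_F^d)_{h\Sigma_d}$, the covering is $\coprod_{0<i<d}(X_F^d)_{h(\Sigma_i\times\Sigma_{d-i})}$.
\end{proof}

\begin{proposition}\label{model}
For a model, $E_\G^{B(A\wr\Sigma_N)}$ is finite free, and there is an isomorphism $\cO_N(A)\cong Q_N(A)$ of finite free $E_0$-algebras that preserves characters.
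\end{proposition}

\begin{proof}
Take $\Gamma=A$. An object of $X_F$ is a transitive $(\Lambda^*\times A)$-set on which $A$ acts freely. It is therefore a torsor under $\Delta^*$, for a unique $\Delta\subset\Lambda\oplus A^*$ that surjects onto $A^*$ with kernel $F$. Hence $X_F=\coprod_\Delta B\Delta^*$, and $E^{X_F}$ is finite free. The first assertion now follows from \eqref{loops}, \eqref{binomial} and Theorem \ref{strickland}(i).

By Lemma \ref{decomposition} and additivity,
\[
Q_N(A)=\prod_\Delta\Phi_d(E^{B\Delta^*})\cong\prod_\Delta S_d\otimes_{\bar P_d}E^0(B\Delta^*),\qquad d=N|A|/|\Delta|.
\]
By Theorem \ref{strickland}, the factor indexed by $\Delta$ is finite free and is the ring of functions on $\Hom(\Delta,G^0/H)=\Sub_d(G^0;\Delta^*)$. This identification preserves the characters for $G^0$. Comparing with \eqref{algebraic} gives the isomorphism.

It remains to match the characters for $G$ with those for $G^0$. Write $T_x=T_x^0\times\Lambda^*$. Let $Y$ be a transitive $(T_x\times A)$-set with associated subgroup $D$, and let $\Delta$ be the image of $D$ in $\Lambda\oplus A^*$. Then $\Lambda^*\times A$ acts on $Y$ through a free action of $\Delta^*$. Viewed as a $(T_x^0\times\Delta^*)$-set, $Y$ has the same associated subgroup $D\subset G^0(K)\oplus\Delta$. This is the correspondence \eqref{algebraic}.
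\end{proof}

\section{Chern classes}

In this section $R_0$ is local with infinite residue field $k$. We construct the classes that will generate the cohomology of $A\wr\Sigma_N$. As $R$ need not be complex orientable, we construct them over $\hat R$ and over $R\otimes\Q$ and then glue.

\begin{lemma}\label{coordinate}
For every $m$, the $R_0$-algebra $\cO(G[m])$ is generated by one element.
\end{lemma}

\begin{proof}
By Lemma \ref{detect}(c), $\cO(G[m])\otimes\bar k$ is a product of rings $\bar k[y]/(y^e)$, so it has a generator. An element is a generator if and only if the determinant formed from its first powers is nonzero. This determinant is a nonzero polynomial over the infinite field $k$, so there is a generator over $k$. By Nakayama's lemma any lift of it will do.
\end{proof}

\begin{proposition}\label{chern}
Let $V$ be a complex representation of a finite group $\Gamma$, of dimension $d\geq1$. Let $m$ be divisible by $|\Gamma|$, and also by the characteristic of $k$ if that is positive. Let $\xi$ generate $\cO(G[m])$. Then there is a monic polynomial $c_V\in R^0_\G(B\Gamma)[z]$ of degree $d$ such that
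\[
\chi_{x,\alpha}(c_V)=\prod_{i=1}^d\big(z-\xi(g_i)\big)
\]
whenever $\alpha^*V$ is the sum of the characters $g_1,\dots,g_d\in T_x^*=G(K)$.
\end{proposition}

\begin{proof}
Regard $\xi$ as an element of $R^0_\G(B(\frac1m\Z/\Z))$. For an abelian subgroup $A\subset\Gamma$ with $V|_A=\bigoplus_i\lambda_i$, put
\begin{equation}\label{roots}
c_{V,A}=\prod_i(z-\lambda_i^*\xi)\in R^0_\G(BA)[z].
\end{equation}
By \eqref{artin}, these polynomials define a polynomial over $R\otimes\Q$ with the required characters. This finishes the proof if $k$ has characteristic zero. So let $k$ have characteristic $p$. We have the pullback square
\[
R=\hat R\times_{\hat R\otimes\Q}(R\otimes\Q),
\]
and by (T2) it remains a pullback after taking tempered cohomology of $B\Gamma$. By \eqref{artin} for $\hat R\otimes\Q$, it is enough to find a monic polynomial over $\hat R$ that restricts to \eqref{roots} on every $A$.

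\smallskip
\noindent\textbf{Step 1: a class for line bundles.}
The orbispace $K(\Q/\Z,1)$ is the fiber of $K(\Z,2)\to K(\Q,2)$, and $K(\Q,2)$ is a constant orbispace. So the pullback of $K(\Q/\Z,1)\to K(\Z,2)$ to any $BA$ is the product of $BA$ with the constant orbispace $K(\Q,1)$. The space $K(\Q,1)$ is acyclic modulo $p$, and $\hat R_\G^{BA}$ is $p$-complete. Hence
\[
\hat R_\G^{K(\Z,2)}\simeq\hat R_\G^{K(\Q/\Z,1)}\simeq\lim_j\hat R_\G^{B(\frac1{j!}\Z/\Z)}.
\]
The maps in this tower are surjective on $\pi_0$. So $\xi$ lifts to a class $\tau\in\hat R^0_\G(K(\Z,2))$. We also write $\tau$ for its pullback to the projective space $P(V)\mm\Gamma$ along the tautological line bundle.

\smallskip
\noindent\textbf{Step 2: the projective bundle formula.}
We claim that $1,\tau,\dots,\tau^{d-1}$ is a basis of $\hat R_\G^{P(V)\mm\Gamma}$ over $\hat R_\G^{B\Gamma}$. Both modules are $p$-complete, so we may check this modulo $p$. Both commute with base change, because $P(V)$ is a finite $\Gamma$-complex. By Lemma \ref{detect}(a), we may therefore replace $\hat R$ by a split algebra $R'$ of positive height.

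By (T4), we are then considering the $R'$-cohomology of a fibration over $\cL^\Lambda B\Gamma$. Its fiber at $\beta:\Lambda^*\to\Gamma$ is $\coprod_{\lambda\in\Lambda[m]}P(V_\lambda)$, where the $V_\lambda$ are the eigenspaces of $\beta$. The cohomology of this fiber is finite free of rank $d$. Its degree zero part is
\[
\prod_{\lambda\in\Lambda[m]}R'_0[y]/(y^{\dim V_\lambda}),
\]
where $y$ is a coordinate on the formal group. By the Leray--Hirsch and Cayley--Hamilton theorems, it suffices to show that $\tau$ generates this algebra. We may check this over the residue field $\kappa$ of a maximal ideal of $R'_0$. This field has characteristic $p$, since $R'$ is $p$-complete.

On $\{\lambda\}\times\mathbb{CP}^\infty$ the class $\tau$ is a power series $\tau_\lambda(y)$. Modulo the $m$-series $[m](y)$, it is the restriction of $\xi$ to $\lambda+G^0[m]$. Since $p\mid m$, the series $[m](y)$ is divisible by $y^2$ over $\kappa$. Thus $\xi$ generates $\prod_{\lambda\in\Lambda[m]}\kappa[y]/(y^2)$. It follows that the values $\tau_\lambda(0)$ are distinct in $\kappa$ and the derivatives $\tau'_\lambda(0)$ are nonzero. This proves the claim.

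\smallskip
\noindent\textbf{Step 3: the relation.}
Take the unique monic polynomial of degree $d$ over $\hat R^0_\G(B\Gamma)$ that vanishes at $\tau$, and restrict it to an abelian subgroup $A$. The $d$ coordinate charts cover $P(V)$. The $i$-th chart contracts $A$-equivariantly to the line $\lambda_i$, so $\tau-\lambda_i^*\xi$ vanishes on it. Taking relative cup products gives $\prod_i(\tau-\lambda_i^*\xi)=0$. By Step 2 for the group $A$, the restricted polynomial is $c_{V,A}$.
\end{proof}

\section{Finite subgroups of an oriented $\mathbf P$-divisible group}

In Section \ref{basis} we find a basis locally and obtain the classification modulo nilpotents. In Section \ref{proofmain} we construct the universal subgroup and prove Theorem \ref{main}. Throughout, $M_N=R_\G^{B(A\wr\Sigma_N)}$.

\subsection{A basis}\label{basis}

The external product followed by the transfer makes $\bigoplus_N\pi_0M_N$ into a commutative ring, graded by the weight $N$. We call this the transfer product.

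\begin{proposition}\label{local}
Suppose that $R_0$ is local with infinite residue field $k$ and nilradical $\mathfrak n$. Then $M_N$ and $Q_N(A)$ are finite free, and there is an isomorphism of $R_0$-algebras
\[
\cO_N(A)/\mathfrak n\cong Q_N(A)/\mathfrak n
\]
that preserves characters.
\end{proposition}

\begin{proof}
Choose $m$ divisible by $|A\wr\Sigma_N|$, and by the characteristic of $k$ if that is positive. Choose $\xi$ by Lemma \ref{coordinate}. For $1\leq j\leq N$, let $r_j$ be the number of points of $\Sub_j(G;A)$ above a point $x$ of $R$. This fiber is reduced, and $r_j$ depends only on the heights of $G$.

By Lemma \ref{detect}(c) and the splitting of the connected--\'etale sequence over $\bar k$, the group $G_{\bar k}$ is a fiber of a model with the same heights. So $\cO_j(A)\otimes k$ has dimension $r_j$, by Proposition \ref{model}. By Lemma \ref{coefficients} and Nakayama's lemma, $\cO_j(A)$ is spanned over $R_0$ by elements
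\[
e_{j,1},\dots,e_{j,r_j},
\]
each of which is a polynomial in the coefficients of the $f_a$.

For $a\in A^*$, let $V_a$ be the $j$-dimensional monomial representation of $A\wr\Sigma_j$ defined by $a$. For transitive $\alpha$, the representation $\alpha^*V_a$ is induced from the character $a\circ\alpha'$ of $T_H$. So it is the sum of the characters $g\in D_a(K)$. By Proposition \ref{chern}, $\chi_{x,\alpha}(c_{V_a})$ is then the value of $f_a$ at the corresponding point. Substitute the coefficients of the $c_{V_a}$ for those of the $f_a$ in the chosen expression for $e_{j,i}$. We obtain classes
\[
u_{j,i}\in\pi_0M_j
\]
whose transitive characters are the values of the $e_{j,i}$.

\smallskip
\noindent\textbf{Claim.} For each $w\leq N$, the monomials of weight $w$ in the $u_{j,i}$, formed with the transfer product, are a basis of the $R$-module $M_w$.

\smallskip
The monomials define a map from a finite free module to $M_w$. By Lemma \ref{detect}(a), it suffices to show that this map becomes an equivalence over every split algebra $R'$. We use a prime to denote the objects attached to $R'$. By Proposition \ref{model} and base change, each $M'_j$ is finite free, and there is an isomorphism of finite free algebras
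\[
Q'_j(A)\cong\cO_j(A)\otimes_{R_0}R'_0
\]
that preserves characters.

Under this isomorphism, $u_{j,i}-e_{j,i}$ vanishes at every point of $R'$. By Lemma \ref{detect}(b), its coordinates in a basis are nilpotent. The $e_{j,i}$ span $Q'_j(A)$, so by Nakayama's lemma the $u_{j,i}$ do too. By (T2), $I_{tr}$ is spanned by transfer products of classes of smaller weight. Induction on $w$ now shows that the monomials of weight $w$ span $\pi_0M'_w$. By Section \ref{characters}, their number is the number of conjugacy classes of maps $T_x\to A\wr\Sigma_w$, which is the rank of $M'_w$. So they form a basis, and the claim is proved.

\smallskip
By the claim and (T2), the ideal $I_{tr}\subset\pi_0M_N$ is spanned by the monomials with at least two factors. Hence $Q_N(A)$ is free on the $u_{N,i}$.

Finally, map both $\cO_N(A)$ and $Q_N(A)$ to the ring of functions on the pairs $(x,\alpha)$ with $\alpha$ transitive. The elements $e_{N,i}$ and $u_{N,i}$ have the same image, so the two ring maps have the same image. For fixed $x$, these $r_N$ functions span a space of dimension $r_N$, so they are linearly independent. Thus $\sum b_ie_{N,i}$, or $\sum b_iu_{N,i}$, maps to zero if and only if every $b_i$ vanishes at every point. By Lemma \ref{detect}(b), the two kernels are $\mathfrak n\cO_N(A)$ and $\mathfrak nQ_N(A)$.
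\end{proof}

\subsection{The main theorem}\label{proofmain}

Now $R$ is arbitrary. We use two standard facts about a map $X\to X'$ of finite, finitely presented $R_0$-schemes with $X$ flat over $R_0$.

\smallskip
\noindent\textbf{(F1)} If the map is flat on each geometric fiber over $\Spec R_0$, then it is flat. This is 11.3.10 of \cite{EGA}.

\smallskip
\noindent\textbf{(F2)} If the map is an isomorphism on each geometric fiber, then it is an isomorphism. Indeed, $\cO(X')\to\cO(X)$ is onto by Nakayama's lemma. It splits as a map of modules, so its kernel is finitely generated and has zero fibers.

\begin{proof}[Proof of Theorem \ref{main}]
Each strict henselization of $R_0$ is $\pi_0$ of a flat $R$-algebra, to which Proposition \ref{local} applies. It follows that $\pi_0M_N$ is flat over $R_0$ and that $\pi_*M_N=\pi_*R\otimes_{R_0}\pi_0M_N$. Thus $M_N$ is a filtered colimit of finite free modules. It is perfect by (T2), so it is finite projective. Therefore $Q_N(A)$ is the cokernel of a map of finite projective modules, and it commutes with every base change. It is finitely presented and becomes free over each strict henselization, so it is projective. This proves (i).

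\smallskip
\noindent\textbf{Step 1: two natural maps.}
Put $W(A)=\Spec Q_N(A)$ and $S=W(0)$. Suppose a homomorphism of finite groups is compatible with surjections onto $\Sigma_N$. By the double coset formula, restriction along it preserves the ideal of transfers from the preimages of the $\Sigma_i\times\Sigma_{N-i}$. So $W$ is a covariant functor from finite abelian groups to $S$-schemes.

For the group $A\times\Sigma_N$, the quotient by this ideal is $R^0_\G(BA)\otimes_{R_0}Q_N(0)$, by (T2) and (T3). Hence the diagonal $A\times\Sigma_N\to A\wr\Sigma_N$ and the sum $A\wr\Sigma_N\to A\times\Sigma_N$ induce natural maps over $S$,
\begin{equation}\label{isogeny}
\Hom(A^*,G_S)\xrightarrow{\ \delta\ }W(A)\xrightarrow{\ \nu\ }\Hom(A^*,G_S),\qquad\nu\delta=N.
\end{equation}

\noindent\textbf{Step 2: the fibers.}
On characters, $\delta$ restricts a map $T_x\to A$ to $T_H$. The map $\nu$ composes $\alpha':T_H\to A$ with the group-theoretic transfer $T_x\to T_H$, which is multiplication by $N$.

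Pass to a strict henselization and reduce modulo its nilradical. The rings in \eqref{isogeny} are free over the base and have reduced fibers at all points $x$. By Lemma \ref{detect}(b), maps between them are determined by their effect on characters. So the isomorphism of Proposition \ref{local} is natural in $A$, and it identifies \eqref{isogeny} with the maps induced by
\begin{equation}\label{fibers}
G\longrightarrow G/H\xrightarrow{\ N\ }G\qquad\text{over }\Sub_N(G).
\end{equation}
In particular this description holds on every geometric fiber over $\Spec R_0$, in every characteristic.

\smallskip
\noindent\textbf{Step 3: $W$ is a $\mathbf P$-divisible group.}
By Step 2 and (F1), $W(A)$ is finite locally free over $S$. By (F2), the map $W(A\oplus A')\to W(A)\times_SW(A')$ is an isomorphism. So $W$ is an additive functor to commutative $S$-group schemes, and $\delta$ and $\nu$ are homomorphisms.

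Let $0\to A'\to A\to A''\to0$ be exact. Then $W(A)\to W(A'')$ is faithfully flat by (F1), and $W(A')$ maps isomorphically to its kernel by (F2). Hence
\[
G'=\colim_mW(\tfrac1m\Z/\Z)
\]
is a $\mathbf P$-divisible group over $S$, with $G'[m]=W(\frac1m\Z/\Z)$. By additivity, $W(A)=\Hom(A^*,G')$. Thus \eqref{isogeny} comes from homomorphisms $\delta:G_S\to G'$ and $\nu:G'\to G_S$.

\smallskip
\noindent\textbf{Step 4: the universal subgroup.}
Let $H=\ker\delta$. As $\nu\delta=N$, this is also the kernel of
\[
\delta:G_S[N]\longrightarrow\ker\big(\nu:G'[N]\to G_S[N]\big).
\]
By \eqref{fibers}, on each geometric fiber this map is the quotient of $G[N]$ by the universal subgroup. By (F1), it is finite locally free of degree $N$. So $H$ is a finite locally free subgroup of $G_S$ of order $N$, and it is classified by a map $S\to\Sub_N(G)$.

On each geometric fiber this map is the isomorphism of Step 2. Its target is proper with finite fibers, hence finite. So it is an isomorphism by (F2). Finally, $\delta$ induces a map
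\[
\Sub_N(G;A)=\Hom(A^*,G_S/H)\longrightarrow\Hom(A^*,G')=W(A),
\]
which is an isomorphism by Step 2 and (F2).

These isomorphisms were defined from $\delta$ alone, so they are natural in $A$ and $R$. They identify $\delta$ with the quotient map. This proves (ii) and (iii).
\end{proof}

\begin{example}[The Tate curve]\label{tate}
Let $G(q)$ be the torsion of the Katz--Mazur group over $\Z[q^\pm]$; see Section 8.7 of \cite{KM85}. It is an extension of $\Q/\Z$ by $\mu_\infty$, and $G(q)[m]$ is the disjoint union of the schemes $x^m=q^i$ for $0\leq i<m$. Davies and Linskens \cite{DL25} lift it to an oriented group whose tempered cohomology has the coefficient rings of quasi-elliptic cohomology.

A subgroup $H$ of order $N$ meets $\mu_\infty$ in some $\mu_d$, and its image in $\Q/\Z$ has order $e=N/d$. We have $G(q)/\mu_d=G(q^d)$. The subgroup $H/\mu_d$ is specified by an $e$-torsion point above $1/e$, that is, by a solution of $q'^e=q^d$. The quotient $G(q)/H$ is $G(q')$, as in \cite{Hua17}. So Theorem \ref{main} gives
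\[
Q_N(\Z/m)\cong\prod_{de=N}\ \prod_{i=0}^{m-1}\Z[q^\pm][q',x]/(q^d-q'^e,\ x^m-q'^i).
\]
Taking $m=1$ and extending scalars to $\Z((q))$ yields \eqref{huan}.
\end{example}

\section{Elliptic cohomology and its power operation}\label{elliptic}

In this section we prove Theorems \ref{wreath} and \ref{power}. Both are clear rationally, and the task is to compare lattices. We first study the closed points of $\cM$, which are either ordinary or supersingular.

\subsection{Ordinary points}

\begin{lemma}\label{ordinary}
For every finite group $\Gamma$, the module $R_\G^{B\Gamma}$ is finite free at each ordinary closed point of $\cM$, and so is $\cQ_N(\Gamma)$.
\end{lemma}

\begin{proof}
Let $E$ be the completed stalk of the spectral structure sheaf at a geometric ordinary closed point. It is $K(1)$-local, with $E_0\cong W(\bar{\mathbb F}_p)[[u]]$. By (T5) and flat descent, we may work over $E$ and replace $\G$ by $\G_E^Q\oplus\Lambda$.

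For a finite groupoid $X$, the groups $K(1)^*(X)$ vanish in odd degrees, by Atiyah's completion theorem. So the perfect module $E^X$ is even modulo $(p,u)$, and is therefore finite free. By (T4) this gives the first assertion. By Lemma \ref{decomposition} and \eqref{theta}, $Q_N(\Gamma)$ is a finite sum of modules $S_d$. These are projective, by Theorem \ref{main} applied to $\G_E^Q$.
\end{proof}

\subsection{Supersingular points}

Let $C_0$ be a supersingular curve over $\bar{\mathbb F}_p$. The completed stalk at $C_0$ is a Morava $E$-theory $E$ of height two, and $E_0$ carries the universal deformation $C$. Its oriented $\mathbf P$-divisible group is $\G_E^Q\oplus\Lambda$, where $\Lambda$ is the prime-to-$p$ torsion.

For finite $F\subset\Lambda$, let $\iota_F:\Spec E_0\to\cM$ classify $C/F$. This curve is a universal deformation of $C_0/F$, with the same formal group $G^0$. So $\iota_F$ is flat, and it identifies $E$ with the completed stalk at $C_0/F$, with group $\G_E^Q\oplus\Lambda/F$.

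\begin{lemma}\label{supersingular}
(a) There is an equivalence $E^{X_F}\simeq E^{\cL^{\Lambda/F}B\Gamma}$. In particular, $E^0(X_F)=\iota_F^*\cE(\Gamma)$.

(b) The pullback of $s:\cS_N\to\cM$ along $\iota_0$ is $\coprod_{d|F|=N}\Spec S_d$. On the term $(d,F)$, the map $t$ is $\iota_F\circ\Spec\bar P_d$.

(c) Let $f\in E^0(X_F)$, and let $\alpha:T_x\to\Gamma\wr\Sigma_N$ lie over the term $(X_F^d)_{h\Sigma_d}$ of \eqref{loops}. Then $H_i=H_i^0\oplus F$ with $H_i^0\subset G^0(K)$, the fiber of $C/F$ at $x/H_i^0$ is $C_x/H_i$, and
\[
\chi_{x,\alpha}(P^E_df)=\prod_i\chi_{x/H_i^0,\alpha_i}(f).
\]
\end{lemma}

\begin{proof}
(a) Choosing a point of $Y/\Gamma$ defines a Galois covering $\cL^{\Lambda/F}B\Gamma\to X_F$ with group $F^*$. Its deck transformations are homotopic to the identity, because $\Lambda^*$ acts by natural automorphisms of $Y$. As $|F|$ is invertible in $E$, the covering is an equivalence in $E$-cohomology.

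(b) A subgroup of $C$ is the sum of its $p$-part $H^0$ and its prime-to-$p$ part $F$. This gives the first statement. By Theorem \ref{strickland}(ii), $(C/F)/H^0$ and $\bar P_d^*(C/F)$ deform the same Frobenius twist of $C_0/F$, and their $p$-divisible groups are isomorphic as deformations. By the Serre--Tate theorem this isomorphism comes from an isomorphism of the curves. It respects the identifications of their prime-to-$p$ torsion with $\Lambda/F$, since it does so on the closed fiber.

(c) Write $T_x=T_x^0\times\Lambda^*$. The pro-$p$ group $T_x^0$ permutes the $d$ summands of $Y$. Let $Y_i$ be a summand in the $i$-th orbit, with stabilizer $T^0_{H_i^0}$. This stabilizer acts on $Y_i/\Gamma$ through $F^*$, hence trivially. So $H_i=H_i^0\oplus F$. Moreover, the action on $Y_i$ lifts to the covering in (a), where it is given by $\alpha_i$. Now apply Theorem \ref{strickland}(iii) and part (b).
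\end{proof}

\subsection{Wreath products and the total power operation}

The stack $\cM$ is regular, and each fiber $\cM_{\mathbb F_p}$ is irreducible, with generic point $\eta_p$ say. So a section over $\cM_\Q$ of a locally free sheaf extends over a point of characteristic $p$ as soon as it extends over $\eta_p$. This can be tested over $(E_0)_{(p)}$, the localization at the prime ideal $(p)$, because the flat map $\iota_0$ sends $(p)$ to $\eta_p$.

\begin{proof}[Proof of Theorem \ref{wreath}]
By Section \ref{characters}, over $\cM_\Q$ both sides are the functions on the finite \'etale cover whose fiber at $C$ consists of the pairs $(H,[\alpha'])$. This defines the isomorphism rationally.

Both sides are locally free on the open substack in the statement. To see this, note that $s$ is finite flat and that isogenies preserve ordinarity. At ordinary points we can then apply Lemma \ref{ordinary}. If $\Gamma$ is even at $p$, then at each supersingular point of characteristic $p$ every $E^{X_F}$ is finite free, by Lemma \ref{supersingular}(a). Taking $F=0$ shows that $\cE(\Gamma)$ is free there. Lemma \ref{decomposition} and \eqref{theta} show that $\cQ_N(\Gamma)$ is free there.

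It remains to compare the two sides at $\eta_p$, for every prime $p$. Choose a supersingular point of characteristic $p$, whether or not it was removed. By Lemmas \ref{decomposition} and \ref{supersingular}, the maps $\theta$ give a map
\[
\iota_0^*s_*t^*\cE(\Gamma)=\prod_{d|F|=N}S_d\otimes_{\bar P_d}E^0(X_F)\longrightarrow\prod_{d|F|=N}\Phi_d(E^{X_F})=\iota_0^*\cQ_N(\Gamma).
\]
By Lemma \ref{supersingular}(c), it agrees rationally with our isomorphism. We show that it becomes an isomorphism over $(E_0)_{(p)}$.

Put $M=E^{X_F}$. By Lemma \ref{ordinary}, $M$ is finite free at the prime ideal $(p)$. Since $M$ is perfect, there are a finite free module $M'$, an element $b\in E_0\setminus(p)$, and maps $M'\to M$ and $M\to M'$ whose two composites are multiplication by $b$. Both functors in \eqref{theta} turn multiplication by $b$ into multiplication by $\bar P_d(b)$. As $\theta$ is an isomorphism for $M'$, it is an isomorphism for $M$ after inverting $\bar P_d(b)$.

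A prime of $S_d$ lying over $(p)$ classifies an isogeny from an ordinary curve, so the target curve is ordinary too. The only primes of $E_0$ containing $p$ are $(p)$ and the maximal ideal, and the latter is supersingular. Hence the preimage of our prime under $\bar P_d$ is again $(p)$. So $\bar P_d(b)$ is a unit in $S_d\otimes_{E_0}(E_0)_{(p)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Let $f\in\Ell(\Gamma)$. On an \'etale cover of $\cM_\Q$ that trivializes enough torsion, the right side of \eqref{formula} is a product of pullbacks of $f$, and it does not depend on the trivialization. So it defines a section $P_Nf$ of $\cE(\Gamma\wr\Sigma_N)\otimes\Q$. We must show that at each closed point it lies in the image of $\cE(\Gamma\wr\Sigma_N)$.

At a supersingular point we may check this over $E_0$. For each $F$, use Lemma \ref{supersingular}(a) to choose $f_F\in E^0(X_F)$ representing $\iota_F^*f$ modulo torsion. On the term of \eqref{loops} indexed by $(d_F)$, take the external product of the classes $P^E_{d_F}(f_F)$. Together these form an element of $E^0_\G(B(\Gamma\wr\Sigma_N))$. By Lemma \ref{supersingular}(c), its characters are given by \eqref{formula}, so it maps to $P_Nf$.

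Thus $P_Nf$ is integral at all supersingular points, and hence at every $\eta_p$. At an ordinary closed point, $\cE(\Gamma\wr\Sigma_N)$ is free by Lemma \ref{ordinary}. So $P_Nf$ is integral there as well, and $P_Nf\in\Ell(\Gamma\wr\Sigma_N)$.

The remaining assertions can be checked on characters. Multiplicativity, naturality, the values of $P_0$ and $P_1$, and the formula for $P_if\times P_jf$ are immediate from \eqref{formula}. The formula for $P_NP_M$ follows from $(C/H)/(H'/H)=C/H'$. For $P_N(f+g)$, expand the product in \eqref{formula} as a sum over sets of orbits and compare with \eqref{induction}. Finally, for transitive $\alpha$ the product has the single factor $f(C/H,\alpha')$, which is the value of $t^*f$.
\end{proof}

For the trivial group, pulling the last assertion back to the Tate curve shows that a modular function with expansion $f(q)$ is sent to $f(q')$ in the ring \eqref{huan}. This is the rule $q\mapsto q'$ of \cite{Hua16}.

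\end{document}
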